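\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title[The distortion threshold for blow-analytic equivalence]
{The distortion threshold for blow-analytic equivalence of two variable real analytic function germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koike and Parusi\'nski proved that, for real analytic function germs in two variables, $C^1$ equivalence implies blow-analytic equivalence, whereas bi-Lipschitz equivalence does not. We locate the transition between these two results. For germs of multiplicity at most $m$, a quasiconformal equivalence of dilatation at most $1+c\sqrt m\,e^{-\pi\sqrt m/3}$ implies blow-analytic equivalence. This bound is optimal up to the value of the absolute constant $c$, even for semialgebraic bi-Lipschitz maps. We also show that a bi-Lipschitz equivalence of class $W^{2,p}$ forces blow-analytic equivalence exactly when $p\ge2$.
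\end{abstract}

\maketitle

Let $f,g:(\R^2,0)\to(\R,0)$ be real analytic function germs such that $f=g\circ\sigma$ for a homeomorphism germ $\sigma$ of $(\R^2,0)$. What $f$ and $g$ have in common depends on the regularity of $\sigma$. Recall that $\sigma$ is \emph{$K$-quasiconformal}, or has \emph{dilatation} at most $K$, if it is of class $W^{1,2}$ and $\|D\sigma\|^2\le K|\det D\sigma|$ almost everywhere. We allow both orientations. A bi-Lipschitz map is $K$-quasiconformal with $K=\Lip(\sigma)\Lip(\sigma^{-1})$, so
\[
\text{$C^1$ equivalence}\ \Rightarrow\ \text{bi-Lipschitz equivalence}\ \Rightarrow\ \text{quasiconformal equivalence}.
\]
After a linear change of coordinates in the target, a $C^1$ diffeomorphism germ is $K$-quasiconformal for every $K>1$. To ask this for one fixed $K>1$ is a weaker condition on $f$ and $g$. For example, $f=x^4+y^4$ and $g=x^4+tx^2y^2+y^4$ are not $C^1$ equivalent for small $t\ne0$, cf.\ \cite{KP2}. They are equivalent by $\sigma(p)=(f(p)/g(p))^{1/4}p$, whose dilatation tends to $1$ as $t\to0$.

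\subsection{Blow-analytic equivalence}
Following Kuo \cite{Kuo}, one calls $f$ and $g$ \emph{blow-analytically equivalent} if $\sigma$ can be chosen to lift to an analytic isomorphism between real modifications of the source and the target. In two variables there is a combinatorial criterion, whose terms are recalled in subsection \ref{trees}.

\begin{thm}[Koike--Parusi\'nski \cite{KP1}]\label{criterion}
Two variable real analytic function germs are blow-analytically equivalent if and only if their real tree models are isomorphic. If the isomorphism preserves orientation, then the equivalence can be chosen to preserve orientation.
\end{thm}

With this criterion Koike and Parusi\'nski \cite{KP2} proved that $C^1$ equivalent germs are blow-analytically equivalent, contrary to a conjecture of Kuo. They also found bi-Lipschitz equivalent germs of different blow-analytic types. We know of no earlier result in the range between these two statements. The nearest in spirit is Comte's theorem \cite{Co} that bi-Lipschitz maps with constants close to $1$ preserve the multiplicity of complex analytic sets.

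\subsection{Main results of this paper}
Put
\[
\eps_m=\sqrt m\;e^{-\frac\pi3\sqrt m}.
\]

\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following holds.
\begin{enumerate}
\item Let $f,g:(\R^2,0)\to(\R,0)$ be real analytic, with $f$ of multiplicity at most $m$. If $f=g\circ\sigma$ for a $(1+c\eps_m)$-quasiconformal homeomorphism germ $\sigma$, then $f$ and $g$ are blow-analytically equivalent. If $\sigma$ preserves orientation, the blow-analytic equivalence can be chosen to do so.
\item For every large $m$ there are weighted homogeneous polynomials $f,g$ of multiplicity at most $m$ which are not blow-analytically equivalent, although $f=g\circ\sigma$ for a semialgebraic homeomorphism germ $\sigma$, analytic outside the origin, with $\Lip(\sigma-\id)\le C\eps_m$.
\end{enumerate}
\end{thm}

Part (1) contains the main theorem of \cite{KP2}. The map in (2) has dilatation $1+O(\eps_m)$. Thus neither the exponent $\pi/3$ nor the factor $\sqrt m$ can be improved, and no bound independent of the multiplicity exists. We do not determine the best values of $c$ and $C$. On the Sobolev scale there is a threshold that does not depend on $m$.

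\begin{thm}\label{sobolev}
The conclusions of theorem \ref{main}(1) hold, for any multiplicity, if $\sigma$ is bi-Lipschitz and of class $W^{2,2}$. For every $p<2$ they fail for some bi-Lipschitz equivalence of class $W^{2,p}$.
\end{thm}

A threshold depending only on the multiplicity is special to two variables.

\begin{cor}\label{higher}
For all $n\ge3$ and $\eps>0$ there are polynomial germs of multiplicity $2$ in $n$ variables that are equivalent by a homeomorphism $\sigma$ with $\Lip(\sigma-\id)<\eps$, but are not blow-analytically equivalent.
\end{cor}

\subsection{Organisation of this paper}
The proof in \cite{KP2} rests on the following fact. The polynomial associated to a new Puiseux pair has a rotational symmetry, and a $C^1$ equivalence acts on it by an affine map, which must respect the centre of symmetry. In section \ref{rigidity} we find how far from affine such a map must be in order to move the centre. In section \ref{positive} we deduce the positive results, following the plan of \cite{KP2}.

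Section \ref{examples} contains the examples. The passage from one to two variables used there is that of \cite{KP2}; see also \cite{Al}. Two further ideas come from rational approximation of $|x|$ and $x^\alpha$: Newman's estimate \eqref{newman} for Blaschke products \cite{Ne}, and nodes whose density is linear on a logarithmic scale, cf.\ \cite{Ga,St}.

\subsection{Observations}\label{obs}
We use three known facts.

(a) A $K$-quasiconformal germ satisfies, near the origin,
\begin{equation}\label{qs}
\frac{|\sigma(p')-\sigma(p)|}{|\sigma(p'')-\sigma(p)|}\le \mathrm{const}\cdot\max(t^K,t^{1/K}),\qquad t=\frac{|p'-p|}{|p''-p|}.
\end{equation}
A homeomorphism that is a locally uniform limit of $K$-quasiconformal maps is $K$-quasiconformal. See \cite[Chapters 3 and 5]{AIM}.

(b) A \emph{tangent map} of a bi-Lipschitz germ $\sigma$ is a locally uniform limit
\[
\Sigma(Z)=\lim r_n^{-1}\bigl(\sigma(p_n+r_nZ)-\sigma(p_n)\bigr),\qquad p_n\to0,\ r_n\to0^+ .
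\]
Every sequence $(p_n,r_n)$ has a subsequence along which the limit exists, and $\Sigma$ is a bi-Lipschitz homeomorphism of $\R^2$, cf.\ \cite{Sa}. It preserves orientation if $\sigma$ does.

(c) Let $A_-(f)$ be the set of orders of $f\circ\gamma$, over the analytic arcs $\gamma$ through $0$ with $f(\gamma(t))\le0$ for small $t\ge0$. This Fukui invariant is a blow-analytic invariant in any number of variables \cite{Fu,KP1}.

\section{Rigidity of symmetric polynomials}\label{rigidity}

We call a polynomial \emph{$d$-symmetric} if it belongs to $z^l\R[z^d]$ for some $l\ge0$. In this section $c,C$ denote positive absolute constants that may change from line to line.

\begin{prop}\label{key}
There is an absolute constant $c_1>0$ with the following property. Let $d\ge3$ be odd and let $P,Q$ be $d$-symmetric polynomials of the same degree $k$, $1\le k\le m$. If $P=Q\circ\varphi$, where $\varphi:\R\to\R$ and $\Lip(\varphi-\id)\le c_1\eps_m$, then $\varphi(0)=0$.
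\end{prop}

Suppose that $m$ is large, $\sqrt m\le L\le2\sqrt m$, $\Lip(\varphi-\id)\le\eps:=e^{-L}$ and $\varphi(0)\ne0$. We shall prove that
\begin{equation}\label{goal}
L+\log L\le\tfrac\pi3\sqrt m+C_0
\end{equation}
with $C_0$ absolute. This implies the proposition. Indeed, if $c_1<e^{-C_0}$, then for all $m$ from some $m_1$ on, the number $L=-\log(c_1\eps_m)$ lies in the above range and violates \eqref{goal}. The cases $m<m_1$ follow from the case $m=m_1$ after decreasing $c_1$.

\subsection{Set-up}
We have $d\le m$, since otherwise $P,Q$ are monomials and $\varphi(0)=0$. After rescaling the variable and multiplying $P,Q$ by a constant, we may assume that
\[
\varphi(x)=x+1+\eta(x),\quad \eta(0)=0,\quad\Lip(\eta)\le\eps,\qquad q:=Q'=\prod_{i=1}^{k-1}(z-b_i).
\]
Consider the sector $S=\{0\le\arg z\le\pi/d\}$, with sides $S_0=\R_+$ and $S_1=e^{i\pi/d}\R_+$ and bisector $z_r=re^{i\pi/2d}$, $r>0$. Since $d$ is odd, $\omega=-e^{i\pi/d}$ is a $d$-th root of unity. Hence, for $j=0,1$,
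\[
P(z)=Q(z+\omega^j+\eta_j(z))\ \text{ on }S_j,\qquad\text{where }\eta_j(z)=\omega^j\eta(z/\omega^j).
\]
Put
\[
A_j(z)=P(z)-Q(z+\omega^j),\quad E(z)=\sum_i\Bigl(\frac{1+\eps|z|}{|z-b_i|}\Bigr)^{1/2},\quad\Theta(r)=\sum_i(r+|b_i|)^{-1/2}.
\]
The inequality $\log(1+t)\le\sqrt t$ gives
\begin{equation}\label{shift}
|q(z+u)/q(z)-1|\le e^{E(z)}-1\qquad\text{for }|u|\le1+\eps|z|.
\end{equation}
Writing $A_j$ as an integral of $q$ over a segment, we obtain
\begin{equation}\label{sides}
\begin{aligned}
&|A_j/q|\le\eps|z|e^E,\quad|A_j/q-\eta_j|\le\eps|z|(e^E-1)&&\text{on }S_j,\\
&|A_j/q|\le(2+\eps|z|)e^E&&\text{on }S_{1-j}.
\end{aligned}
\end{equation}

Write $q=z^l\prod(z^d-X_\alpha)$. Let $M$ be the polynomial obtained by replacing each $X_\alpha$ in the upper half-plane by its conjugate. The roots of $M$ have moduli $|b_i|$ and none is interior to $S$. Moreover $|M|=|q|$ on $\partial S$ and $|M|\ge|q|$ in $S$. We shall estimate from both sides
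\[
V(s)=\log|M(z_r)/q(z_r)|\ge0,\qquad r=e^s .
\]
Each $X_\alpha$ in the upper half-plane contributes at most $\log\bigl|\frac{r^d+|X_\alpha|}{r^d-|X_\alpha|}\bigr|$ to $V$, and the pair $X_\alpha,\bar X_\alpha$ accounts for $2d$ roots of $q$. Therefore
\begin{equation}\label{newman}
V(s)\le\sum_{b_i\ne0}\gamma(s-\log|b_i|),\qquad\gamma(s)=\frac1{2d}\log\coth\frac{d|s|}2,\qquad\int_\R\gamma=\frac{\pi^2}{4d^2}.
\end{equation}

Let $\mu_z$ be the harmonic measure on $\partial S$ seen from an interior point $z$. The function $\log|M|$ is the Poisson integral of $\log|q|$. So for $F$ continuous on $S$, holomorphic inside and of polynomial growth,
\begin{equation}\label{poisson}
\log|F(z)/M(z)|\le\int\log|F/q|\,d\mu_z .
\end{equation}
On each side of $S$, parametrised by the modulus $t$, the measure $\mu_{z_r}$ has mass $\frac12$. Its density with respect to $dt/t$ is $\frac d\pi((t/r)^d+(r/t)^d)^{-1}\le d\min(t/r,r/t)^3$. We have $|z-b_i|\ge\bigl||z|-|b_i|\bigr|$, and $\int_0^\infty\min(t,1/t)^{5/2}|t-b|^{-1/2}dt/t\le C(1+b)^{-1/2}$ for $b\ge0$. It follows that
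\begin{equation}\label{meanE}
\int E\,d\mu_{z_r}\le Cd\,\Theta(r)\qquad\text{for }r\le1/\eps .
\end{equation}

\subsection{Large scales}

\begin{lem}\label{large}
For $s\in[5\log m,L]$ outside a set of measure at most $1$,
\[
V(s)\ge\tfrac12\bigl(L-s+\log^+(L-s)\bigr)-C .
\]
\end{lem}

\begin{proof}
Let $r=e^s$ and $\Lambda=(L-s)/10$, so that $\eps r=e^{-10\Lambda}$. Since $V\ge0$, we may assume that $\Lambda$ exceeds a large absolute constant.

As a function of $\log|z|$ on $S_j$, the quotient $\eta_j(z)/z$ is bounded by $\eps$ and is $2\eps$-Lipschitz. Convolve it with the Jackson kernel, the multiple of $(\sin\Lambda t/\Lambda t)^4$ with integral $1$. This kernel is entire, its first absolute moment is $O(1/\Lambda)$, and its $L^1$ norm on the line $\R+ib$ is $O(e^{4\Lambda|b|})$. Continuing the convolution analytically and multiplying by $z$, we obtain a holomorphic function $\tilde\eta_j$ on $S\setminus\{0\}$ with
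\[
|\tilde\eta_j-\eta_j|\le C\eps|z|/\Lambda\ \text{ on }S_j,\qquad|\tilde\eta_j|\le C\eps|z|e^{5\Lambda}=Ce^{-5\Lambda}|z|/r\ \text{ on }S .
\]
Let $F_j=A_j-\tilde\eta_jq$. By \eqref{sides} and the inequality $1+\Lambda(e^E-1)\le e^{\Lambda E}$,
\[
|F_j/q|\le C\eps|z|e^{\Lambda E}/\Lambda\ \text{ on }S_j,\qquad|F_j/q|\le C(1+|z|/r)e^E\ \text{ on }S_{1-j}.
\]
Since $r\ge m^5$, we have $\Lambda d\,\Theta(r)\le1$. Thus \eqref{poisson} and \eqref{meanE} give
\[
|F_j(z_r)|\le C(\eps r/\Lambda)^{1/2}|M(z_r)|.
\]
On the other hand,
\[
F_1-F_0=Q(z+1)-Q(z+\omega)+(\tilde\eta_0-\tilde\eta_1)q,\qquad|1-\omega|\ge\sqrt3 .
\]
If $E(z_r)\le\frac14$, then \eqref{shift} shows that $|F_1-F_0|\ge|q|/2$ at $z_r$, and the required inequality follows. Finally
\[
\int_{5\log m}^LE(z_{e^s})\,ds\le\sqrt2\sum_i\int_{m^5}^\infty\bigl|r-|b_i|\bigr|^{-1/2}\frac{dr}r\le Cm^{-3/2},
\]
so the set where $E(z_{e^s})>\frac14$ has measure at most $1$.
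\end{proof}

The lemma gives $\int V\ge L^2/4-CL\log m$, and $L^2\ge m$. For $d\ge5$ this contradicts the bound $\int V\le\pi^2m/100$ of \eqref{newman}. \emph{From now on $d=3$.}

\subsection{Small scales}
To obtain the factor $\sqrt m$ in $\eps_m$ we must also use the range $r\le m^5$. Let $n(R)$ be the number of indices $i$ with $|b_i|\le R$.

\begin{lem}\label{core}
We have $\Theta(1)\ge cL$, and there is $R\ge1$ such that $n(R)\ge cLR^{1/4}$.
\end{lem}

\begin{proof}
Let $W=\prod(1+|b_i|)$. For real $x$,
\[
|A_0(x)|\le\eps|x|\prod(2|x|+1+|b_i|)\le\eps|x|W\exp\bigl(\sqrt{2|x|}\,\Theta(1)\bigr).
\]
The Poisson inequality in the upper and lower half-planes gives $|A_0(z)|\le\delta:=C\eps We^{C\Theta(1)}$ for $|z|\le3$. By symmetry, $|P(z)-Q(z+\zeta)|\le\delta$ on this disc for every cube root of unity $\zeta$.

For each $w$ with $|w|=2$ there are cube roots of unity $\zeta,\zeta'$ such that $w'=w-\zeta+\zeta'$ satisfies $|w'|\le1$. Then $|Q(w)-Q(w')|\le2\delta$. If $\mathcal N=\max_{|w|\le2}|Q(w)-Q(0)|$, the Schwarz lemma yields $\mathcal N\le\mathcal N/2+2\delta$. Hence $|q|\le4\delta$ on the unit circle. By Jensen's formula,
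\[
4\delta\ge\prod\max(1,|b_i|)\ge We^{-C\Theta(1)} .
\]
So $L\le C\Theta(1)+C$, which is the first claim. The second follows, with a smaller $c$, from $\Theta(1)\le\sum_{j\ge0}2^{(1-j)/2}n(2^j)$.
\end{proof}

Fix such an $R$.

\begin{lem}\label{small}
There are absolute constants $C_1,C_2$ such that, for $C_1R\le r=e^s\le m^5$,
\[
V(s)\ge L/2-C_2\log m-C_2\Theta(r).
\]
\end{lem}

\begin{proof}
Let $20\le t\le r$ and $|z-z_t|\le2$. Then $\mu_z\le C\mu_{z_t}$ by Harnack's inequality, and $\mu_z(S_j)\ge\frac12-C/t$. By lemma \ref{core}, $L/t\le C\Theta(1)/\sqrt t\le C\Theta(t)$. Each root $b$ of $M$ satisfies $|z_t-b|\ge c(t+|b|)$, so $\log|M(z)/M(z_t)|\le C\Theta(t)$. Hence \eqref{sides}, \eqref{poisson} and \eqref{meanE} give
\begin{equation}\label{att}
\log|A_j(z)|\le-L/2+C\log m+\log|M(z_t)|+C\Theta(t).
\end{equation}

We claim that $t$ may be replaced by $r$ on the right, at the cost of increasing $C$. By the construction of $M$ we have $|M(z_t)|=\prod_iM_i(t)$. Here each $M_i$ has the form $|z_t^3-X|^{1/3}$, with $\operatorname{Im}X\le0$ and $|X|=|b_i|^3$. It is increasing and satisfies
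\[
\max(t,|b_i|)\le M_i(t)\le t+|b_i| .
\]
If $(r+|b_i|)/(t+|b_i|)\ge2e^C$, then $\log M_i(t)+C(t+|b_i|)^{-1/2}\le\log M_i(r)$. Otherwise $(t+|b_i|)^{-1/2}\le(2e^C)^{1/2}(r+|b_i|)^{-1/2}$. Summing over $i$ proves the claim.

Thus on all the discs considered,
\[
|Q(z+1)-Q(z+\omega)|=|A_1(z)-A_0(z)|\le\Delta:=m^Ce^{-L/2+C\Theta(r)}|M(z_r)| .
\]
The vector $1-\omega=\sqrt3e^{i\pi/6}$ is parallel to the bisector. So Cauchy's inequality at $z_t-1$ reads $|q(z_t)-q(z_{t-\sqrt3})|\le\Delta$. Summing over $t=r,r-\sqrt3,\dots$ we get
\[
|q(z_r)|\le r\Delta+|M(z_{20})| .
\]
Finally, $|M(z_r)/M(z_{20})|\ge(r/(20+R))^{n(R)}\ge e^L$ if $C_1$ is large. The lemma follows.
\end{proof}

\subsection{End of proof of proposition \ref{key}}
Let $s_0=\log(C_3R)$, where $C_3\ge C_1$ is a large absolute constant, and put
\[
\chi(s)=\max\bigl(0,1-e^{-(s-s_0)/4}\bigr),\qquad I=\int_\R\chi(s)\bigl(V(s)+C_2\Theta(e^s)\bigr)\,ds .
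\]
By lemmas \ref{large} and \ref{small}, on $[s_0,L]$ the function $V(s)+C_2\Theta(e^s)$ is at least $\frac12(L-s+\log^+(L-s))$, up to an error whose integral is $O(L)$. Since $\int_0^\infty(1-\chi)=s_0+4$,
\begin{equation}\label{below}
I\ge\tfrac14L^2+\tfrac12L\log L-Ls_0-CL .
\end{equation}

Let $w_i=1-\chi(\log|b_i|)$, with $w_i=1$ if $b_i=0$. As $\gamma$ is even and $\chi$ is nondecreasing,
\[
\int\chi(s)\gamma(s-\log|b_i|)\,ds\le\frac{\pi^2}{36}\Bigl(1-\frac{w_i}2\Bigr)\qquad(b_i\ne0).
\]
For $s\ge s_0$ we have $(e^s+|b_i|)^{-1/2}\le e^{-s/4}w_i$. So the $i$-th term of $C_2\Theta$ contributes at most $\pi^2w_i/144$ to $I$, if $C_3$ is large. Since $w_i=1$ when $|b_i|\le R$, \eqref{newman} gives
\begin{equation}\label{above}
I\le\frac{\pi^2}{36}\Bigl(m-\frac{n(R)}4\Bigr)\le\frac{\pi^2}{36}m-cLR^{1/4}.
\end{equation}
Now $s_0-cR^{1/4}\le C$. Comparing \eqref{below} with \eqref{above} we obtain $(L+\log L)^2\le\pi^2m/9+C\sqrt m$, which implies \eqref{goal}. \qed

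\section{Small distortion implies blow-analytic equivalence}\label{positive}

In this section the constants implied by $O$ and $\asymp$ may depend on $f$, $g$ and $\sigma$.

\subsection{From quasiconformal to bi-Lipschitz maps}

\begin{prop}\label{bilip}
Let $f=g\circ\sigma$, where $f$ has multiplicity $m$ and $\sigma$ is $K$-quasiconformal with $K<1+1/m$. Then $\sigma$ is bi-Lipschitz.
\end{prop}

\begin{proof}
All estimates below are uniform for $p$ near $0$ and $0<r\le r_0$, with $r_0$ small and fixed. Since $D^mf(0)\ne0$, Taylor's formula gives
\[
\sup_{|p'-p|\le r}|f(p')-f(p)|\asymp T_f(p,r):=\max_{1\le j\le m}\|D^jf(p)\|r^j .
\]
Define $T_g$ in the same way, using the multiplicity $m'$ of $g$. Let $\rho(p,r)=\max_{|p'-p|=r}|\sigma(p')-\sigma(p)|$. By \eqref{qs} the corresponding minimum is $\asymp\rho(p,r)$. Hence $T_g(\sigma(p),\rho(p,r))\asymp T_f(p,r)$. So $\rho\asymp\tilde\rho$, where $\tilde\rho$ is defined by $T_g(\sigma(p),\tilde\rho)=T_f(p,r)$.

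For fixed $p$, $\log\tilde\rho$ is a piecewise linear function of $\log r$. It has at most $m+m'$ pieces, with slopes $j/j'$, where $1\le j\le m$ and $1\le j'\le m'$. Such a slope is either $1$ or lies outside $[1/K,K]$. By \eqref{qs}, the pieces of the second kind have uniformly bounded length in the range $r\le r_0$. Therefore $\rho(p,r)/r\asymp\rho(p,r_0)/r_0\asymp1$.
\end{proof}

\begin{lem}\label{triangular}
Let $\Sigma$ be a bi-Lipschitz $K$-quasiconformal homeomorphism of $\R^2$. Suppose that $\Sigma(X,Y)=(\Sigma_1(X),\Sigma_2(X,Y))$ in some linear coordinates on the source and the target. Then $|\Sigma_1'(X)|\le K^2|\Sigma_1'(X')|$ for almost all $X,X'$.
\end{lem}

\begin{proof}
Passing to orthonormal coordinates with the same vertical lines only rescales $\Sigma_1$ and its variable. The moduli of the eigenvalues $\Sigma_1'$ and $\partial_Y\Sigma_2$ of $D\Sigma$ lie between its singular values, and $\Sigma_2$ is monotone in $Y$. Hence, for almost every $X$ and all $Y>0$,
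\[
K^{-1}|\Sigma_1'(X)|\le|\Sigma_2(X,Y)-\Sigma_2(X,0)|/Y\le K|\Sigma_1'(X)| .
\]
As $\Sigma_2(X,Y)-\Sigma_2(X',Y)$ is bounded in $Y$, it remains to let $Y\to\infty$.
\end{proof}

\subsection{The real tree model}\label{trees}
We recall the model of \cite{KP1}, in the description by associated polynomials given in \cite{KP2}. Let $f_m$ be the initial form of $f$. The \emph{ground bar} is the circle of directions. It carries one \emph{main trunk} for each direction $v$ with $f_m(v)=0$. We record $m$ and the signs of $f_m$ between these directions.

Given $v$, choose positively oriented linear coordinates with $v=(0,1)$ and $f_m(1,0)\ne0$. For $y\ge0$ write $f=\text{unit}\cdot\prod_{i=1}^m(x-\lambda_i(y))$, where the $\lambda_i$ are the complex Newton--Puiseux roots. A trunk is given by a pair $T=(\lambda,\xi)$, where $\lambda$ is a real fractional polynomial with exponents in $(1,\xi]$. Its \emph{bunch} consists of the roots $\lambda_i=\lambda+o(y^\xi)$, and their number $k$ is its \emph{multiplicity}. The main trunk is $(0,1)$.

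On top of $T$ lies a bar $B$. Its \emph{height} $h$ is the least order of a difference of two roots in the bunch, and $\lambda_B$ denotes the sum of their common terms of exponent $<h$. The bunch is stable under complex conjugation and under the Galois conjugations fixing $\lambda$. So $\lambda_B$ is real, and its exponents have the same least common denominator $N_B$ as those of $\lambda$ (with $N_B=1$ if $\lambda=0$). If $h=\infty$ the construction stops. Otherwise
\[
f(\lambda_B(y)+zy^h,y)=P_B(z)y^{e_B}+\text{higher order terms in }y,
\]
where $P_B$ has degree $k$ and at least two distinct complex roots. The trunks on $B$ are the pairs $(\lambda_B+ay^h,h)$, where $a$ runs over the real roots of $P_B$ in increasing order. Their multiplicities are those of the roots.

Let $d_B$ be the denominator of $N_Bh$. Since $f(\lambda_B(y)+x,y)$ is a series in $x$ and $y^{1/N_B}$, the polynomial $P_B$ is $d_B$-symmetric. The bar gives a new Puiseux pair exactly when $d_B>1$. In that case one records, for each trunk on $B$, whether $a$ is negative, zero or positive. An orientation preserving isomorphism of models is a bijection of trunks and bars that respects their incidence and order, the heights, the multiplicities and the recorded signs.

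\subsection{Matching the trunks}
Let $f=g\circ\sigma$, with $\sigma$ bi-Lipschitz and orientation preserving. We say that a sequence $(x_n,y_n)\to0$, $y_n>0$, \emph{follows} $T=(\lambda,\xi)$ if $x_n=\lambda(y_n)+o(y_n^\xi)$. Let $e$ be the order of $f(\lambda(y)+zy^\xi,y)$ for generic $z$. Along any sequence that follows $T$,
\begin{equation}\label{size}
|f(x,y)|\asymp y^{e-k\xi}\prod_{\lambda_i\text{ in the bunch}}|x-\lambda_i(y)| .
\end{equation}
We call trunks $T$ of $f$ and $\tilde T$ of $g$ \emph{matched} if they have the same $\xi$, $k$ and $e$, and if $p_n$ follows $T$ exactly when $\sigma(p_n)$ follows $\tilde T$.

We first match the main trunks. Since $|\sigma(p)|\asymp|p|$, the germs have the same multiplicity $m$. Every tangent map taken with $p_n=0$ satisfies $f_m=g_m\circ\Sigma$. It therefore maps the zero rays of $f_m$ onto those of $g_m$, preserving their cyclic order, their multiplicities and the signs between them. If $f_m(v)=0$, the set of limit directions of $\sigma(tv)$ as $t\to0^+$ is connected and finite, so it is a single point. Thus the correspondence of rays does not depend on $\Sigma$, and corresponding main trunks are matched.

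\begin{lem}\label{step}
The bars $B,\tilde B$ on top of matched trunks have the same height. If it is finite, then the trunks on $B$ and on $\tilde B$ are matched in increasing order, and
\[
P_B=\kappa\,P_{\tilde B}\circ\varphi,\qquad\kappa>0 .
\]
Here $\varphi$ is an increasing bi-Lipschitz homeomorphism of $\R$. It is an affine function of $\Sigma_1$ for some tangent map of the form $\Sigma=(\Sigma_1(X),\Sigma_2(X,Y))$.
\end{lem}

\begin{proof}
To prove that the heights $h,\tilde h$ agree, we may assume by symmetry that $h\le\tilde h$ and $h<\infty$. Then $e_B=e+k(h-\xi)$ and
\[
g(\lambda_{\tilde B}(y)+zy^h,y)=Q(z)y^{e_B}+\cdots,
\]
where $Q=P_{\tilde B}$ if $\tilde h=h$, and $Q$ is a nonzero multiple of $z^k$ if $\tilde h>h$.

Put $p(y)=(\lambda_B(y),y)$ and write $\sigma(p(y))=(\lambda_{\tilde B}(\tilde y)+\beta\tilde y^h,\tilde y)$. These points follow $\tilde T$, and $\tilde y\asymp y$. Since $g(\sigma(p(y)))=O(y^{e_B})$, one of the $k$ factors of the product in \eqref{size} for $g$ is $O(y^h)$. Hence $\beta$ is bounded.

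From any sequence $y_n\to0^+$ we can thus extract one such that $\tilde y/y\to\alpha>0$, $\beta\to\beta_0$, and $(p(y_n),y_n^h)$ defines a tangent map $\Sigma$. We have $h>1$, and the derivatives of $\lambda_B$ and $\lambda_{\tilde B}$ tend to $0$. So the identity $f=g\circ\sigma$, divided by $y_n^{e_B}$, becomes in the limit
\[
P_B(X)=\alpha^{e_B}Q\bigl(\beta_0+\alpha^{-h}\Sigma_1(X,Y)\bigr).
\]
Since $Q$ has finite fibres, $\Sigma_1$ does not depend on $Y$. So $\Sigma$ maps vertical lines onto vertical lines, and $\varphi=\beta_0+\alpha^{-h}\Sigma_1$ is a bi-Lipschitz homeomorphism. It maps the real roots of $P_B$ onto those of $Q$ and preserves their multiplicities. As $P_B$ has no root of multiplicity $k$, we conclude that $\tilde h=h$.

Next we show that $\varphi$ is increasing. Let $D(y)=y^{-h}(\tilde y(y+y^h)-\tilde y(y))$. Along each extracted sequence, $D$ tends to $\Sigma_2(0,1)\ne0$. Hence the continuous function $D$ has constant sign for small $y$. If this sign were negative, $\tilde y$ would increase along a sequence with $y_{n+1}+y_{n+1}^h=y_n$. This is impossible, because $y_n\to0$ and so $0<\tilde y(y_n)\to0$. Thus $\Sigma$ preserves the orientation of the vertical lines. Since it preserves that of the plane, $\varphi$ is increasing.

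Consequently every such $\varphi$ sends the $j$-th real root of $P_B$ to the $j$-th real root of $P_{\tilde B}$. This holds for all extracted sequences. So $\sigma$ takes sequences following the $j$-th trunk on $B$ to sequences following the $j$-th trunk on $\tilde B$. The same argument applies to $\sigma^{-1}$.
\end{proof}

\subsection{End of proof of theorem \ref{main}(1)}
Choose $c$ so that $K=1+c\eps_m$ satisfies $K<1+1/m$ and $K^2-1\le c_1\eps_m$ for all $m$. After composing with a reflection, we may assume that $\sigma$ preserves orientation. It is bi-Lipschitz by proposition \ref{bilip}. Lemma \ref{step} gives, inductively, a bijection of the two models that preserves all the data except perhaps the signs at the new Puiseux pairs.

Suppose that $N_B=N_{\tilde B}$ for two corresponding bars of finite height, as is the case on top of the main trunks. Then $d_B=d_{\tilde B}=:d$. If $d=1$ there are no signs to compare. If $d$ is even, the real roots of both $P_B$ and $P_{\tilde B}$ are symmetric about $0$, so the increasing bijection between them preserves signs.

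Let $d\ge3$ be odd. By lemma \ref{triangular} there is $\theta>0$ such that $\theta\le\varphi'\le K^2\theta$ almost everywhere. Proposition \ref{key}, applied to $P_B(z)$, $\kappa P_{\tilde B}(\theta z)$ and $\varphi/\theta$, gives $\varphi(0)=0$. Again the signs are preserved.

For the bar on top of the trunk with coefficient $a$, the common denominator is $N_B$ if $a=0$ and $dN_B$ otherwise. So the induction continues. The two models are isomorphic with orientation preserved, and theorem \ref{criterion} applies. \qed

\begin{proof}[Proof of the first part of theorem \ref{sobolev}]
We may assume that $f\not\equiv0$. In the plane $\int|D^2\sigma|^2$ is invariant under the rescalings that define tangent maps, and it tends to $0$ on shrinking discs. Hence all tangent maps are affine, and so is $\varphi$ in lemma \ref{step}. The preceding proof applies, with $\varphi'$ constant.
\end{proof}

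\section{The thresholds are sharp}\label{examples}

\subsection{From one variable to two}

\begin{lem}\label{lift}
Let $d\ge3$ be odd. Let $P,Q\in\R[z^d]$ have the same odd degree $N>d$ and the same leading coefficient. Suppose that the lowest term of $P$ is $az^d$ with $a>0$, that $Q(0)>0$, and that $P=Q\circ\varphi$ for an increasing analytic diffeomorphism $\varphi$ of $\R$. Put $\xi=(d+1)/d$, $z=x/y^\xi$ and
\[
f=y^{N\xi}P(z),\quad g=y^{N\xi}Q(z),\quad\sigma(x,y)=(y^\xi\varphi(z),y),\quad\sigma(x,0)=(x,0).
\]
Then $f,g$ are weighted homogeneous polynomials of multiplicity $N$, $f=g\circ\sigma$, and:
\begin{enumerate}
\item the germ $\sigma$ is semialgebraic, bi-Lipschitz, analytic outside the origin, and of class $W^{2,p}$ for $1\le p<1+1/\xi$;
\item $\|D\sigma-\id\|\le\sup|\varphi'-1|+O(|y|^{1/d})$;
\item for any $n\ge2$, the germs $f+|u|^2$ and $g+|u|^2$, $u\in\R^{n-2}$, are not blow-analytically equivalent.
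\end{enumerate}
\end{lem}

\begin{proof}
Taking $N$-th roots of $P$ and $Q$ shows that $\varphi(z)=zU(z^{-d})$ near infinity, with $U$ analytic and $U(0)=1$. So near the punctured $x$-axis $\sigma=(xU(y^{d+1}/x^d),y)$ is analytic. Moreover $\varphi-z\varphi'$ and $z^2\varphi''$ are $O(|z|^{1-d})$ at infinity. The first component of $\sigma$ has gradient
\[
\bigl(\varphi'(z),\ \xi y^{\xi-1}(\varphi(z)-z\varphi'(z))\bigr).
\]
This gives (2) and the Lipschitz property, and the same computation applies to $\sigma^{-1}$. Differentiating again, $|D^2\sigma|=O(|y|^{-\xi}(1+|z|)^{-2})$. The $p$-th power of this bound is integrable near $0$ if $\xi(p-1)<1$. This proves (1).

For (3), note that $f+|u|^2$ is negative on the arc $(-t^2,t,0)$. Its order there is $N\xi+d-1$, which lies strictly between $N$ and $2N$. Now consider an arc on which $g+|u|^2\le0$ for $t\ge0$. If $x$ has order $1$, then $g$ has the odd order $N$, and so does $g+|u|^2$. Otherwise $y$ cannot have order $1$, since then $g\sim Q(0)y^{N\xi}>0$. So $g=O(t^{2N})$, and $g+|u|^2$ has order at least $2N$. Thus the invariants $A_-$ differ.
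\end{proof}

\begin{proof}[Proof of the second part of theorem \ref{sobolev}]
Take $P=(z^d-1)^d+1$ and $Q=(z^d+1)^d$. Each is increasing and has exactly two real critical points, of local degree $d$, with critical values $0$ and $1$. Hence $\varphi=Q^{-1}\circ P$ is an analytic diffeomorphism, and lemma \ref{lift} applies to
\[
f=(x^d-y^{d+1})^d+y^{d(d+1)},\qquad g=(x^d+y^{d+1})^d .
\]
It remains to note that $1+1/\xi\to2$ as $d\to\infty$.
\end{proof}

For the rest of the paper $c,C$ are again absolute constants.

\begin{prop}\label{construction}
For every large $\ell$ there are $P,Q,\varphi$ as in lemma \ref{lift}, with $d=3$, such that
\[
N\le9\ell^2/\pi^2+C\ell,\qquad\sup|\varphi'-1|\le C\ell e^{-\ell}.
\]
\end{prop}

Take $\ell=\frac\pi3\sqrt m-C'$ with $C'$ a large constant. Then $N\le m$ and $\ell e^{-\ell}=O(\eps_m)$. So lemma \ref{lift} gives theorem \ref{main}(2) and, using $\sigma\times\id$, corollary \ref{higher}.

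To prove the proposition we symmetrise one polynomial about the two centres $0$ and $1$. We choose it much larger on the real line than on the rotated lines, so that the two symmetrisations nearly agree on $\R$. A neighbourhood of the centres is treated separately.

\subsection{A polynomial that is large on the real line}
Let $\zeta=e^{2\pi i/3}$ and let $\nu$ be an integer with $\ell\le\nu\le\ell^2$. Form a list of numbers $t_i\in[0,\ell]$ consisting of
\begin{itemize}
\item the numbers $\ell-\frac\pi3\sqrt{2i}$, for the integers $0\le i\le9\ell^2/(2\pi^2)$;
\item each integer $j\in[1,\ell]$, repeated $\lceil\nu/j^2\rceil+C_4$ times.
\end{itemize}
Here $C_4$ is a large absolute integer. Put
\[
h(z)=\mathrm{const}\cdot z^{2\nu'}\prod_i(z^2+e^{2t_i}),
\]
where $\nu'\in\{\nu,\nu+1,\nu+2\}$ is chosen so that $3$ divides the odd number $N=\deg h+1$. Then $N\le9\ell^2/\pi^2+C\nu$, and each unit interval contains at most $C\nu$ of the $t_i$. For real $x$ let $D_x$ be the disc $|z-x|\le c_2|x|/\nu$, where $c_2$ is a small absolute constant.

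\begin{lem}\label{dominant}
There is an absolute constant $R\ge40$ such that the following holds for large $\ell$. If $|x|\ge R/2$, $z\in D_x$, $|u|\le2$ and $j=1,2$, then $w=\zeta^jh(\zeta^jz+u)/h(z)$ satisfies
\[
|w|\le2e^{-\ell}|x|,\qquad\re w\ge-2/5 .
\]
\end{lem}

\begin{proof}
Let $|x|=e^s$ and $W(z)=\zeta^jh(\zeta^jz)/h(z)$. On $D_x$ the $i$-th factor of $W$ has logarithmic derivative $O(e^{-2|s-t_i|}/|x|)$, so $|W'/W|\le C\nu/|x|$. The roots of $h$ lie on the imaginary axis. So at the points $\zeta^jz+u$ we have
\[
|h'/h|\le C\nu e^{-s}+C\sum_i(e^s+e^{t_i})^{-1}\le C\nu se^{-s}.
\]
Hence, if $c_2$ is small,
\begin{equation}\label{compare}
|\log(w/W(x))|\le\tfrac1{100}+C\nu se^{-s}.
\end{equation}
Next, $-\log|W(x)|=\sum_i\beta(s-t_i)$, where
\[
\beta(s)=\log\frac{1+e^{2s}}{|1+\zeta e^{2s}|}=-\frac12\log\Bigl(1-\frac3{4\cosh^2s}\Bigr).
\]
This function is positive, even, decreasing in $|s|$, and $O(e^{-2|s|})$. Expansion in powers of $e^{-2|s|}$ gives $\int_\R\beta=\frac32\sum_{3\nmid n}(-1)^{n-1}n^{-2}=\pi^2/9$.

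Suppose that $s\le\ell$. The first part of the list contributes to $\sum\beta(s-t_i)$ at least
\[
\frac9{\pi^2}\int_0^\ell\beta(s-t)(\ell-t)\,dt-3\beta(0)\ge\ell-s-C\ell e^{-2s}-3\beta(0).
\]
The second part contributes at least $\beta(1)(\nu/s^2+C_4)$. Choose $C_4$ with $\beta(1)C_4\ge3\beta(0)+2$. Then choose $R$ so that, for $s\ge\log(R/2)$, the term $\beta(1)\nu/s^2$ exceeds the sum of the errors $C\ell e^{-2s}$ and $C\nu se^{-s}$. By \eqref{compare} we get $|w|\le\frac14e^{s-\ell}$, which gives both inequalities.

Suppose now that $s\ge\ell$. Then $|W(x)|\le1$, and $|w-W(x)|\le\frac1{50}$ by \eqref{compare}. This gives the first inequality. Since $3$ divides $N$, the number $W(x)$ equals $\prod_i(x^2+\zeta e^{2t_i})/(x^2+e^{2t_i})$ or its conjugate. Each factor lies on the half of the segment $[1,\zeta]$ nearer to $1$. So it has argument $\theta\in[0,\pi/3]$ and modulus $(2\cos(\pi/3-\theta))^{-1}$. The logarithm of this modulus is convex in $\theta$, so the modulus is at most $2^{-3\theta/\pi}$. If $\re W(x)<0$, the arguments add up to more than $\pi/2$, and then $|W(x)|\le2^{-3/2}$. Thus $\re w\ge-2^{-3/2}-\frac1{50}>-\frac25$.
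\end{proof}

Fix this $R$ and normalise $h$ by $h(2R)=1$. For $z\in D_x$ we have $\re z^2\ge(3x/4)^2$, and so $|h(z)|\ge h(3x/4)$. Therefore
\begin{equation}\label{hsize}
|h|\le4^{-\nu}\ \text{ on }\{|z|\le R\},\qquad|h|\ge\Bigl(\frac{3|x|}{8R}\Bigr)^{2\nu}\ \text{ on }D_x,\ |x|\ge4R .
\end{equation}
For $R/2\le|x|\le4R$ we have $|h'/h|\le C\nu$ on $D_x$. After decreasing $c_2$ we may assume that $|\arg h|\le1$ on these discs.

\subsection{The neighbourhood of the centres}
Give $\R$ the analytic structure defined by the chart $x^3$ on $\{x<1\}$ and the chart $(x-1)^3$ on $\{x>0\}$. By the uniqueness of analytic structures on smooth manifolds \cite{Gr}, there is an increasing analytic isomorphism $\Phi$ of this manifold onto the standard line. We normalise it by $\Phi(0)=0$ and $\Phi(1)=1$. As a function of $x$, $\Phi$ is analytic, and the only real zeros of $\Phi'$ are double zeros at $0$ and $1$. For $\tau=0,1$ we have $\Phi(x)=\Phi_\tau((x-\tau)^3)$, with $\Phi_\tau$ analytic on $\R$.

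By Bernstein's theorem, the Chebyshev series of an analytic function on a compact interval converges geometrically on a complex neighbourhood of the interval. We apply this to $\Phi_\tau$. It gives a fixed complex neighbourhood $\Omega$ of $[-4R,4R]$ and polynomials $p_\tau\in\R[(z-\tau)^3]$ with
\begin{equation}\label{approx}
\deg p_\tau\le C\ell,\qquad|p_\tau-\Phi|\le Ce^{-\ell}\ \text{ on }\Omega .
\end{equation}
Let $H(z)=\int_0^zh$ and
\[
F_\tau(z)=p_\tau(z)+\sum_{j=0}^2H\bigl(\tau+\zeta^j(z-\tau)\bigr)\in\R[(z-\tau)^3].
\]
By \eqref{hsize} the sum is $O(e^{-\ell})$ for $|z|\le R-2$. By Hermite interpolation we can add to $p_\tau$ a cubic polynomial in $(z-\tau)^3$, with coefficients $O(e^{-\ell})$, so that
\begin{equation}\label{jets}
F_\tau(0)=0,\quad F_\tau(1)=1,\quad F_\tau'=F_\tau''=0\ \text{ at $0$ and at $1$}.
\end{equation}
Indeed, these are four conditions, since the two derivatives vanish automatically at $\tau$. The bounds \eqref{approx} persist, with constants independent of $\nu$.

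The $p_\tau$ are uniformly bounded on $[-4R,4R]$. So the Bernstein--Walsh inequality gives $|p_\tau|+|p_\tau'|\le(C|x|/R)^{C\ell}$ on $D_x$ for $|x|\ge4R$. We now fix $\nu=\lceil C_5\ell\rceil$ with $C_5$ a large absolute constant. Then, by \eqref{hsize},
\begin{equation}\label{negligible}
|p_\tau|+|p_\tau'|\le e^{-\ell}|h|\quad\text{on }D_x,\ |x|\ge4R .
\end{equation}
Also $\deg p_\tau<N$, so $F_0$ and $F_1$ have degree $N$ and the same leading coefficient.

\subsection{End of proof of proposition \ref{construction}}
We use Moser's path method. For $t\in[0,1]$ let
\[
F_t=(1-t)F_0+tF_1,\qquad p_t=(1-t)p_0+tp_1,\qquad v_t=(F_0-F_1)/F_t' .
\]
We claim that $v_t$ is analytic on $\R$ and that $|v_t'|\le C\ell e^{-\ell}$.

Fix a thin complex neighbourhood of $[-R/2,R/2]$, on whose closure $\Phi'$ vanishes only at $0$ and $1$. On it $F_t-\Phi$ and $F_t'-\Phi'$ are $O(e^{-\ell})$. By Rouch\'e's theorem and \eqref{jets}, the only zeros of $F_t'$ there are double zeros at $0$ and $1$. At these points $F_0-F_1$ vanishes to order at least three. So $v_t$ is holomorphic there, and it is $O(e^{-\ell})$ by the maximum principle. Cauchy's inequality proves the claim for $|x|\le R/2$.

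Let $|x|\ge R/2$. By lemma \ref{dominant}, on $D_x$ we have
\[
|F_0-F_1|\le|p_0-p_1|+8e^{-\ell}|x||h|,\qquad F_t'=p_t'+(1+w_1+w_2)h,
\]
where $|w_j|\le2e^{-\ell}|x|$ and $\re w_j\ge-2/5$. If $|x|\ge4R$, then $|F_t'|\ge|h|/6$ and $|p_0-p_1|\le2e^{-\ell}|h|$ by \eqref{negligible}. If $|x|\le4R$, then $p_t'$ is close to $\Phi'(x)\ge c$, the $w_j$ are small, and $|\arg h|\le1$. Hence $\re F_t'\ge c(1+|h|)$, while $|p_0-p_1|\le Ce^{-\ell}$. In both cases $|v_t|\le Ce^{-\ell}|x|$ on $D_x$. Cauchy's inequality gives $|v_t'(x)|\le C\nu e^{-\ell}\le C\ell e^{-\ell}$, as claimed.

The flow of $v_t$ from $t=0$ to $t=1$ is therefore an increasing analytic diffeomorphism $\psi$ of $\R$, with $|\log\psi'|\le C\ell e^{-\ell}$ and $F_1\circ\psi=F_0$. Put
\[
P(z)=F_0(z),\qquad Q(z)=F_1(z+1),\qquad\varphi=\psi-1 .
\]
Then $P,Q\in\R[z^3]$, $P=Q\circ\varphi$, $P(0)=0$ and $Q(0)=1$. The coefficient of $z^3$ in $P$ is close to that of $\Phi$, and so it is positive. Finally $N\le9\ell^2/\pi^2+C\ell$. This proves proposition \ref{construction}, and with it theorem \ref{main}(2) and corollary \ref{higher}. \qed

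\end{document}
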